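\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tX}{\widetilde{\mathbf{X}}{}}
\newcommand{\pto}{\stackrel{p}{\rightarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OR}{\mathrm{OR}}

\title{Gaussian marks and a short proof of the Chan--Lai theorem\\
on particle filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chan and Lai that the
bootstrap particle filter is asymptotically normal and that its variance can be
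estimated consistently from the ancestry of one run. When each initial particle
carries an independent Gaussian mark, the second assertion becomes a consequence
of the first. The proof needs only finiteness of the asymptotic variance, so it
also removes the moment condition on the weights in the original theorem.

\medskip\noindent
\emph{Key words and phrases.} Particle filter, standard error, ancestral origin,
Gaussian multipliers.
\end{abstract}

\section{Introduction}\label{sec1}

Consider a hidden Markov model (HMM) whose states $X_1,X_2,\ldots$ have initial
density $p_1$ and transition densities $p_t(x_t|x_{t-1})$. Given the states, the
observations $Y_t$ are independent with densities $g_t(\cdot|X_t)$. Write
$\bX_t=(X_1,\ldots,X_t)$. For a real measurable function $\psi$, the quantity to
be computed is
\[
\psi_T=E[\psi(\bX_T)\,|\,Y_1,\ldots,Y_T].
\]
A particle filter \cite{GSS93} approximates it by a weighted average
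$\hat\psi_T$ over $m$ simulated paths that are repeatedly resampled. Central
limit theorems for $\hat\psi_T$ go back to \cite{DG99,Cho04,Del04,Kun05,DM08}.
Chan and Lai \cite{CL13} discovered that the limiting variance $\sigma^2$ can be
estimated from the same run. One sorts the final particles into families by their
first-stage ancestor, sums the weighted residuals within each family, and adds
the squares of these sums. Their main result, Theorem~1 of \cite{CL13}, gives
asymptotic normality when $\sigma^2<\infty$, and consistency of this estimate
$\hat\sigma^2$ under a further moment condition on the weights.

We prove both conclusions assuming only $\sigma^2<\infty$. The idea is to
multiply the $j$th family sum by an independent standard normal variable
$\eps_j$ and to look at the resulting total in two ways. Given the run, it is
exactly $N(0,\hat\sigma^2)$. But $\eps_j$ can also be regarded as part of the
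state of the $j$th initial particle, inherited by its descendants. The total is
then essentially the error of an ordinary particle filter, and the central limit
theorem shows that it is asymptotically $N(0,\sigma^2)$. Comparing
characteristic functions gives $\hat\sigma^2\pto\sigma^2$. Section~\ref{sec2}
states the results. Section~\ref{sec3.1} proves the central limit theorem, using
one elementary lemma whose proof is in the Appendix, and Section~\ref{sec3.2}
carries out the argument just described. Section~\ref{sec4} treats occasional
resampling and fixed-lag estimates. No result on particle filters is assumed.

The earlier consistency proofs known to us control the fluctuations of a
quadratic statistic of the particles. Chan and Lai use a martingale for each
family, bounds on the largest family, and fourth moments of multinomial counts.
Lee and Whiteley \cite{LW18}, who assume bounded weights and test functions, use
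measures indexed by the coalescence patterns of pairs of lineages, and bound the
mean squared errors of their particle approximations. That approach is developed
in \cite{OD19,DG21,JLP22} and, recently, by a martingale argument in
\cite{CHR26}. Our proof does not compute any moment of $\hat\sigma^2$ or follow
any pair of lineages. Its ingredients are classical. The induction in
Section~\ref{sec3.1} is a condensed form of the arguments in
\cite{Cho04,Kun05,DM08}. Random multipliers on groups of residuals are the
device of the wild bootstrap \cite{Wu86,CGM08}, and the link between asymptotic
normality and convergence of sums of squares is, for independent summands, due
to Raikov; see \cite{Gin80}. What we believe to be new is to absorb the
multipliers into the state, so that the central limit theorem for the filter
proves the consistency of its own variance estimate.

\section{Bootstrap filters and their standard errors}\label{sec2}

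The horizon $T$ and the observations are fixed, and all limits are taken as
$m\to\infty$. We read $0/0$ and $0\cdot\infty$ as $0$. Let
$q_t(\cdot|\bx_{t-1})$ be proposal densities that are positive wherever
$p_t(\cdot|x_{t-1})$ is, and let $E_q$ denote expectation when $\bX_T$ is
generated from $q_1,\ldots,q_T$. Put $\eta_0=L_0=1$ and
\begin{equation}\label{wL}
w_t(\bx_t)=\frac{p_t(x_t|x_{t-1})\,g_t(Y_t|x_t)}{q_t(x_t|\bx_{t-1})},\qquad
\eta_t=E_q\prod_{k=1}^t w_k(\bX_k),\qquad
L_t(\bx_t)=\frac1{\eta_t}\prod_{k=1}^t w_k(\bx_k).
\end{equation}
The function $h_t^*$ of \cite{CL13} is $1/L_t$. As the definitions there
require, we take $0<\eta_t<\infty$ for $t\le T$ and $\psi$ integrable under the
posterior. Functions under $E_q$ are evaluated along $\bX_T$; thus Bayes'
formula reads $\psi_T=E_q[\psi L_T]$. Define
\begin{equation}\label{ft}
f_0=0,\qquad f_t(\bx_t)=E_q[(\psi-\psi_T)L_T\,|\,\bX_t=\bx_t],\quad 1\le t\le T.
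\end{equation}

\subsection{Resampling at each stage}\label{sec2.1}

The filter produces paths $\tX_t^1,\ldots,\tX_t^m$ at stage $t$, with normalized
weights
\[
W_t^i=w_t(\tX_t^i)\Big/\sum_{j=1}^m w_t(\tX_t^j)
\]
and ancestral origins $A_{t-1}^i$. If all the weights at a stage vanish, we set
$W_t^i=1/m$ instead; this event will be seen to have probability tending to $0$.

\medskip
\emph{Stage $1$}: draw $\tX_1^1,\ldots,\tX_1^m$ independently from $q_1$, and
set $A_0^i=i$.

\emph{Stage $t+1$, for $1\le t<T$}: independently for each $i$, pick an index
$b$ with probability $W_t^b$, extend $\tX_t^b$ by a draw from
$q_{t+1}(\cdot|\tX_t^b)$ to obtain $\tX_{t+1}^i$, and set $A_t^i=A_{t-1}^b$.

\medskip\noindent
The estimate of $\psi_T$ and the variance estimate (2.9) of \cite{CL13} are
\begin{equation}\label{est}
\hat\psi_T=\sum_{i=1}^m W_T^i\,\psi(\tX_T^i),\qquad
\hat\sigma^2(\mu)=m\sum_{j=1}^m\Biggl(\sum_{i:\,A_{T-1}^i=j}
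W_T^i\bigl[\psi(\tX_T^i)-\mu\bigr]\Biggr)^2 .
\end{equation}

\begin{theorem}\label{thm1}
Let $\sigma^2=\sum_{k=1}^{2T-1}\sigma_k^2$, where
\[
\sigma_{2t-1}^2=E_q\bigl[(f_t^2-f_{t-1}^2)/L_{t-1}\bigr],\qquad
\sigma_{2t}^2=E_q\bigl[f_t^2/L_t\bigr].
\]
If $\sigma^2<\infty$, then $\sqrt m(\hat\psi_T-\psi_T)\Rightarrow N(0,\sigma^2)$
and $\hat\sigma^2(\hat\psi_T)\pto\sigma^2$.
\end{theorem}

Adding $\sigma_{2t-2}^2$ to $\sigma_{2t-1}^2$ and using $f_0=0$ gives the form
of the variance that we shall use:
\begin{equation}\label{sig}
\sigma^2=\sum_{t=1}^T E_q\bigl[f_t^2/L_{t-1}\bigr].
\end{equation}
For the consistency assertion, \cite{CL13} also assumes
$E_q\prod_{k=1}^T(w_k+w_k^2)<\infty$. This does not follow from
$\sigma^2<\infty$, so Theorem~\ref{thm1} is strictly stronger than the original.

\begin{example}
Let $T=1$, let $q_1$ be uniform on $(0,1)$, and let the posterior density be
$x^{-1/2}/2$. For $\psi(x)=5x^2-3x$ we have $\psi_1=0$ and $\sigma^2=3/16$,
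whereas $E_qw_1^2=\infty$.
\end{example}

\subsection{Resampling at selected stages}\label{sec2.2}

Suppose now that resampling takes place only at stages
$\tau_1<\cdots<\tau_r<T$, each decision being based on the run so far. Between
these stages every path is simply extended and keeps its ancestral origin. The
weight of a path at stage $t$ is the product of its $w_k$ over the stages
$k\le t$ that follow the last resampling before $t$. Define $\hat\psi_\OR$ and
$\hat\sigma^2_\OR(\mu)$ by (\ref{est}), with these weights, normalized, in place
of $W_T^i$. Assumption (2.12) of \cite{CL13} is that
\begin{equation}\label{sched}
P\{r=r^*,\ \tau_1=\tau_1^*,\ldots,\tau_{r^*}=\tau_{r^*}^*\}\to1
\end{equation}
for a nonrandom schedule $\tau_1^*<\cdots<\tau_{r^*}^*$. Put $\tau_0^*=0$ and
$\tau_{r^*+1}^*=T$. Combining terms as in (\ref{sig}), the variance (4.6) of
\cite{CL13} is
\begin{equation}\label{sigOR}
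\sigma_\OR^2=\sum_{s=1}^{r^*+1}E_q\bigl[f_{\tau_s^*}^2/L_{\tau_{s-1}^*}\bigr].
\end{equation}
The next result is Theorem~2 of \cite{CL13}, again without the extra moment
condition.

\begin{theorem}\label{thm2}
If (\ref{sched}) holds and $\sigma^2_\OR<\infty$, then
$\sqrt m(\hat\psi_\OR-\psi_T)\Rightarrow N(0,\sigma_\OR^2)$ and
$\hat\sigma_\OR^2(\hat\psi_\OR)\pto\sigma_\OR^2$.
\end{theorem}

\section{Gaussian marks and proof of Theorem \ref{thm1}}\label{sec3}

The HMM structure plays no part in this section. The $q_t$ may be any Markov
kernels, on state spaces that may change with $t$, and the $w_t$ any finite
nonnegative measurable functions with $0<\eta_t<\infty$. Then $L_t$ is given by
(\ref{wL}) and $\psi_T$ means $E_q[\psi L_T]$. This generality allows us to
enlarge the state in Section~\ref{sec3.2}.

\subsection{Limit theorems for general weights}\label{sec3.1}

Write $PG=\int G\,dP$. We call random probability measures $P_m$
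\emph{consistent} for a nonrandom probability measure $P$ if $P_mG\pto PG$ for
every measurable $G$ with values in $[0,\infty]$ and $PG<\infty$. For a real
$P$-integrable $G$, it follows that $P_m|G|<\infty$ with probability tending to
$1$ and that $P_mG\pto PG$. The value assigned to $P_mG$ on the exceptional
event is immaterial.

\begin{lemma}\label{lem1}
Let $V_m$ take values in $[0,\infty]$ and let $0\le v<\infty$. If
$Ee^{-uV_m}\to e^{-uv}$ for $u=1,2$, then $V_m\pto v$.
\end{lemma}

\begin{proof}
Expanding the square shows that $E(e^{-V_m}-e^{-v})^2\to0$.
\end{proof}

The next lemma describes the effect of one round of sampling. Its proof, given
in the Appendix, is the textbook transform proof of the two classical limit
theorems, carried out conditionally.

\begin{lemma}\label{lem2}
Let $P_m$ be consistent for $P$, and let $P_m'$ be the empirical measure of $m$
points that, given $P_m$, are i.i.d.\ with law $P_m$.
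\begin{enumerate}
\item[\rm(i)] $P_m'$ is consistent for $P$.
\item[\rm(ii)] If $G$ is real, $PG^2<\infty$ and
$\sqrt m\,P_mG\Rightarrow N(0,s^2)$, then
$\sqrt m\,P_m'G\Rightarrow N(0,s^2+PG^2)$.
\end{enumerate}
\end{lemma}

For a function $G$ of $\bx_t$, define
\[
\rho_tG=E_q[GL_{t-1}],\qquad \pi_tG=E_q[GL_t],\qquad
\hat\rho_tG=\frac1m\sum_{i=1}^m G(\tX_t^i),\qquad
\hat\pi_tG=\sum_{i=1}^m W_t^iG(\tX_t^i),
\]
and let $\hat\pi_0=\pi_0$ be the point mass at the empty path. Let $Q_t$ be the
kernel that extends a path $\bx_{t-1}$ by a draw from $q_t$. Put
$w_t^*=(\eta_{t-1}/\eta_t)w_t$, so that $L_t=L_{t-1}w_t^*$. Then
\begin{equation}\label{rec}
\rho_t=\pi_{t-1}Q_t,\qquad \pi_tG=\rho_t(w_t^*G),\qquad
\hat\pi_tG=\frac{\hat\rho_t(w_t^*G)}{\hat\rho_tw_t^*},
\end{equation}
the last identity holding when $\hat\rho_tw_t^*>0$. Given the first $t-1$
stages, the paths $\tX_t^i$ are i.i.d.\ with law $\hat\pi_{t-1}Q_t$.

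\begin{proposition}\label{prop}
The measures $\hat\pi_T$ are consistent for $\pi_T$. If $\psi$ is
$\pi_T$-integrable and the sum (\ref{sig}) is finite, then
$\sqrt m(\hat\pi_T\psi-\pi_T\psi)\Rightarrow N(0,\sigma^2)$.
\end{proposition}

\begin{proof}
Define $\phi_T=\psi-\psi_T$ and $\phi_{t-1}=Q_t(w_t^*\phi_t)$, with the value
$0$ where this integral does not converge absolutely. By (\ref{rec}) and
backward induction, the exceptional set is $\pi_{t-1}$-null and each $\phi_t$ is
$\pi_t$-integrable. Moreover, $\phi_0=\pi_T\phi_T=0$, and $f_t=L_t\phi_t$ almost
surely under $E_q$. Hence
\[
s_t^2:=\rho_t\bigl[(w_t^*\phi_t)^2\bigr]=E_q\bigl[f_t^2/L_{t-1}\bigr]<\infty .
\]
We show by induction on $t$ that
\begin{equation}\label{ind}
\hat\pi_t\text{ is consistent for }\pi_t
\quad\text{and}\quad
\sqrt m\,\hat\pi_t\phi_t\Rightarrow N(0,s_1^2+\cdots+s_t^2).
\end{equation}
This is trivial for $t=0$. Assume it for $t-1$, and let $P_m=\hat\pi_{t-1}Q_t$.
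Since $P_mG=\hat\pi_{t-1}(Q_tG)$ for $G\ge0$, the measures $P_m$ are consistent
for $\rho_t$. In particular, with probability tending to $1$ we have
$P_m|w_t^*\phi_t|<\infty$ and so $P_m(w_t^*\phi_t)=\hat\pi_{t-1}\phi_{t-1}$.
Lemma~\ref{lem2}, with $P_m'=\hat\rho_t$, now shows that $\hat\rho_t$ is
consistent for $\rho_t$ and that
\[
\sqrt m\,\hat\rho_t(w_t^*\phi_t)\Rightarrow N(0,s_1^2+\cdots+s_t^2).
\]
As $\hat\rho_tw_t^*\pto\rho_tw_t^*=1$, (\ref{rec}) and Slutsky's theorem give
(\ref{ind}) for $t$. The case $t=T$ is the proposition; for its first assertion
alone, take $\psi=0$.
\end{proof}

\subsection{Marking the ancestors and proof of Theorem \ref{thm1}}\label{sec3.2}

Since $\hat\psi_T=\hat\pi_T\psi$, Proposition~\ref{prop} gives the first
assertion of Theorem~\ref{thm1}. The second is obtained by applying the same
proposition to a different model.

\begin{proof}[Proof of Theorem \ref{thm1}]
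Define the \emph{marked model} by replacing the first state $X_1$ with
$(X_1,\eps)$, where the mark $\eps$ is standard normal and independent of $X_1$.
Keep the weights and the later proposals as they are, so that they ignore the
mark. Then the $L_t$ are unchanged, and $\eps$ is independent of $\bX_T$ under
$E_q$.

Let $\eps_1,\ldots,\eps_m$ be independent standard normal variables, independent
of the entire run of the original filter. Give the mark $\eps_j$ to the $j$th
initial particle and to all its descendants. Because resampling and extension do
not depend on the marks, the pairs $(\tX_t^i,\eps_{A_{t-1}^i})$ form a run of
the bootstrap filter for the marked model. Denote its final weighted measure by
$\hat\pi_T^\circ$.

In the marked model, the functions $\eps$ and $\eps(\psi-\psi_T)$ are integrable
with mean $0$ under the target law. For the second of them, the function in
(\ref{ft}) is $\eps f_t$. Since $E\eps^2=1$, its variance (\ref{sig}) is again
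$\sigma^2$. Proposition~\ref{prop} therefore gives
\[
\hat\pi_T^\circ\eps\pto0,\qquad
\sqrt m\,\hat\pi_T^\circ\bigl[\eps(\psi-\psi_T)\bigr]\Rightarrow N(0,\sigma^2).
\]
As $\sqrt m(\hat\psi_T-\psi_T)=O_p(1)$, it follows that
\begin{equation}\label{Z1}
Z_m:=\sqrt m\,\hat\pi_T^\circ\bigl[\eps(\psi-\psi_T)\bigr]
-\sqrt m(\hat\psi_T-\psi_T)\,\hat\pi_T^\circ\eps\ \Rightarrow\ N(0,\sigma^2).
\end{equation}
On the other hand, collecting the particles by family gives
\[
Z_m=\sum_{j=1}^m\eps_j\cdot\sqrt m\sum_{i:\,A_{T-1}^i=j}
W_T^i\bigl[\psi(\tX_T^i)-\hat\psi_T\bigr].
\]
The coefficients of the $\eps_j$ depend only on the original run, and their
squares add up to $\hat\sigma^2(\hat\psi_T)$. Given that run, $Z_m$ is thus
exactly $N(0,\hat\sigma^2(\hat\psi_T))$. Hence, by (\ref{Z1}), for every $u>0$,
\begin{equation}\label{key}
E\exp\{-u\,\hat\sigma^2(\hat\psi_T)\}=E\exp\{\ii\sqrt{2u}\,Z_m\}
\to e^{-u\sigma^2},
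\end{equation}
where $\ii=\sqrt{-1}$. By Lemma~\ref{lem1},
$\hat\sigma^2(\hat\psi_T)\pto\sigma^2$.
\end{proof}

\section{Two extensions and proof of Theorem \ref{thm2}}\label{sec4}

Both extensions in this section come from changing the model to which
Section~\ref{sec3} is applied. The first merges stages, and the second moves the
mark to a later stage.

\subsection{Proof of Theorem \ref{thm2}}\label{sec4.1}

Consider first the filter that resamples on the nonrandom schedule
$\tau_1^*,\ldots,\tau_{r^*}^*$. Merge the stages
$\tau_{s-1}^*+1,\ldots,\tau_s^*$ into a single stage $s$, whose proposal is the
composition of their proposals and whose weight is the product of their weights.
The result is a filter with $r^*+1$ stages that resamples after each stage but
the last, and it has the same ancestral origins. Its functions $L_s$ and $f_s$
are the original $L_{\tau_s^*}$ and $f_{\tau_s^*}$, so (\ref{sig}) becomes
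(\ref{sigOR}). Section~\ref{sec3} gives both conclusions for this filter.

Now run the filter with the random schedule alongside it, using the same random
draws until their resampling decisions first differ. On the event in
(\ref{sched}) the decisions never differ, and the two outputs coincide. This
event has probability tending to $1$, so the conclusions carry over. \qed

\subsection{Ancestors at a later stage}\label{sec4.2}

Return to Section~\ref{sec2.1} and fix $1\le s\le T$. Let $\hat\sigma_{(s)}^2$
be defined like $\hat\sigma^2(\hat\psi_T)$, except that the $j$th family
consists of the final particles descending from $\tX_s^j$. This is the fixed-lag
estimate of Olsson and Douc \cite{OD19}, who obtained its limit for bounded
weights and bounded $\psi$.

\begin{corollary}\label{cor}
If $\sigma^2<\infty$, then
$\hat\sigma_{(s)}^2\pto\sum_{t=s}^TE_q[f_t^2/L_{t-1}]$.
\end{corollary}

\begin{proof}
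Repeat Section~\ref{sec3.2} with the mark attached to $X_s$, giving $\eps_j$ to
$\tX_s^j$ and its descendants. For $\eps(\psi-\psi_T)$, the function in
(\ref{ft}) is now $0$ when $t<s$ and $\eps f_t$ when $t\ge s$. Thus (\ref{Z1})
and (\ref{key}) hold with the stated sum in place of $\sigma^2$ and with
$\hat\sigma_{(s)}^2$ in place of $\hat\sigma^2(\hat\psi_T)$.
\end{proof}

\section{Concluding discussion}\label{sec5}

The argument of Section~\ref{sec3.2} replaces the family martingales in Lemma~1
of \cite{CL13}, the estimates of family sums in its Lemmas~3 and~5, the
induction in its Corollary~2, and the multinomial moment calculations behind its
(3.30)--(3.32). It also explains why the extra moment condition is unnecessary.
Let $b_j$ be the total normalized weight of the $j$th family. In \cite{CL13},
that condition supplies the bound $\sum_jb_j^2=O_p(m^{-1})$, which is used to
pass from $\hat\sigma^2(\psi_T)$ to $\hat\sigma^2(\hat\psi_T)$. In (\ref{Z1})
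the same step requires only $\hat\pi_T^\circ\eps=\sum_jb_j\eps_j\pto0$, and this
is an instance of the law of large numbers.

Like the theorem it proves, the method concerns convergence in probability for
fixed $T$. It does not give the exact unbiasedness or the mean squared error
rates that \cite{LW18,CHR26} obtain for related estimates. Nor have we reproved
the extension to residual Bernoulli resampling in Section~4 of \cite{CL13}. The
marking argument, however, uses only that resampling ignores the marks. For any
scheme with this property, and for which the marked filter satisfies a law of
large numbers and a central limit theorem, it shows that the sum of squares over
families converges to the asymptotic variance of $\eps(\psi-\psi_T)$. The
estimate is then consistent exactly when multiplying $\psi-\psi_T$ by the mark
leaves the asymptotic variance unchanged.

\appendix
\section*{Appendix: Proof of Lemma \ref{lem2}}
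\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use two observations. First, let $r_1\ge r_2\ge\cdots\ge0$ be measurable
functions with $Pr_1<\infty$ and $r_m\to0$ $P$-almost everywhere. Then
\begin{equation}\label{A1}
P_mr_m\pto0,
\end{equation}
because $P_mr_m\le P_mr_k$ for $m\ge k$, while $P_mr_k\pto Pr_k$ and
$Pr_k\downarrow0$. Second, if complex random variables $z_m$ satisfy
$z_m\Rightarrow z$ and $|1+z_m/m|\le1$, then
\begin{equation}\label{A2}
E(1+z_m/m)^m\to Ee^z .
\end{equation}
Indeed, $(1+x/m)^m\to e^x$ uniformly on compact subsets of $\mathbb C$, so the
bounded variables $(1+z_m/m)^m$ converge in distribution to $e^z$.

\begin{proof}[Proof of {\rm(i)}]
Let $G$ take values in $[0,\infty]$ with $PG<\infty$, and put
$z_m=mP_m(e^{-G/m}-1)$. For $x\ge0$ we have $|e^{-x}-1+x|\le x\wedge x^2$.
Therefore, on the event $\{P_mG<\infty\}$, whose probability tends to $1$,
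\[
|z_m+P_mG|\le P_m\bigl(G\wedge (G^2/m)\bigr).
\]
By (\ref{A1}), $z_m\pto-PG$. Conditional independence and (\ref{A2}) give
\[
Ee^{-P_m'G}=E(1+z_m/m)^m\to e^{-PG}.
\]
The same holds for $2G$, so $P_m'G\pto PG$ by Lemma~\ref{lem1}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Put $z_m=mP_m(e^{\ii G/\sqrt m}-1)$. For real $x$ we have
$|e^{\ii x}-1-\ii x+x^2/2|\le x^2\wedge|x|^3$. Therefore, on the event
$\{P_mG^2<\infty\}$, whose probability tends to $1$,
\[
\bigl|z_m-\ii\sqrt m\,P_mG+\tfrac12P_mG^2\bigr|
\le P_m\bigl(G^2\wedge(|G|^3/\sqrt m)\bigr).
\]
By (\ref{A1}) and Slutsky's theorem, $z_m\Rightarrow\ii Z-\frac12PG^2$ with
$Z\sim N(0,s^2)$. Conditional independence and (\ref{A2}) give
\[
Ee^{\ii\sqrt m\,P_m'G}=E(1+z_m/m)^m\to e^{-(s^2+PG^2)/2}.
\]
Apply this to $uG$ for each real $u$ and use L\'evy's continuity theorem.
\end{proof}

\end{document}
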